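\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Pl\"ucker coordinates and the fundamental group\\
of an algebra without double bypasses\\[10pt]
\large Coordonn\'ees de Pl\"ucker et groupe fondamental\\
d'une alg\`ebre sans double raccourci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Meur proved that, in characteristic zero, a triangular algebra without double
bypasses has a presentation whose fundamental group maps onto that of every other
presentation. We give a short proof by linear algebra: it is enough to choose an
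ideal of relations whose Pl\"ucker vector has lexicographically least support. With
two small changes, the proof applies to every quiver without multiple arrows, even
if it has oriented cycles or double bypasses.

\medskip
\noindent\textbf{R\'esum\'e.}
D'apr\`es Le Meur, en caract\'eristique nulle, les groupes fondamentaux d'une
alg\`ebre triangulaire sans double raccourci sont tous quotients de l'un d'entre
eux. Nous en donnons une preuve courte: il suffit de choisir un id\'eal de
relations dont le vecteur de Pl\"ucker a un support minimal pour l'ordre
lexicographique. L'argument s'\'etend \`a tout carquois sans fl\`eches multiples.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}
Pla\c{c}ons-nous sous les hypoth\`eses du Th\'eor\`eme~\ref{THM}. Les id\'eaux
admissibles $I$ tels que $kQ/I\simeq A$ ont tous la m\^eme dimension $d$, et chacun
d\'efinit une droite $k\omega_I$ de $\bigwedge^d kQ$. Rangeons les produits
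ext\'erieurs de chemins par longueur totale croissante, et choisissons $I_0$ de
sorte que le support de $\omega_{I_0}$ soit lexicographiquement minimal. Soit $J$
un autre de ces id\'eaux. Quitte \`a renommer les sommets et \`a multiplier les
fl\`eches par des scalaires, on a $I_0=\exp(D)\exp(E)(J)$, o\`u la d\'erivation $E$
conserve la classe de chaque chemin pour $\sim_J$ tandis que la d\'erivation $D$ la
change. L'id\'eal $K=\exp(E)(J)$ est homog\`ene pour $\sim_J$, donc les supports de
$\omega_K$ et de $D\omega_K$ sont disjoints. Le choix de $I_0$ impose alors
$D\omega_K=0$. Ainsi $I_0=K$ est homog\`ene pour $\sim_J$, d'o\`u la surjection
$\pi_1(Q,I_0)\twoheadrightarrow\pi_1(Q,J)$.

\section{Introduction}
Let $k$ be a field of characteristic zero, let $Q$ be a finite connected quiver and
let $A$ be the quotient of $kQ$ by an admissible ideal. Mart\'inez-Villa and de la
Pe\~na \cite{MP} attach a group $\pi_1(Q,I)$ to each admissible presentation
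$kQ/I\simeq A$. This group varies with $I$, and one would like to know whether a
single presentation accounts for all the groups which occur. A \emph{bypass}
$(\alpha,u)$ consists of an arrow $\alpha$ and a path $u\neq\alpha$ with the same
source and the same target. Two bypasses $(\alpha,u)$ and $(\beta,v)$ form a
\emph{double bypass} when $u$ passes through $\beta$. The purpose of this note is to
give a short proof of the following result.

\begin{theorem}[Le Meur \cite{LM1,LM2}]\label{THM}
Suppose that $Q$ has neither oriented cycles nor double bypasses. Then $A$ has an
admissible presentation $kQ/I_0\simeq A$ such that $\pi_1(Q,J)$ is a quotient of
$\pi_1(Q,I_0)$ for every admissible presentation $kQ/J\simeq A$.
\end{theorem}

The theorem was announced in \cite{LM1} and proved in \cite{LM2}, and we know of no
other proof. That proof decomposes automorphisms of $kQ$ into dilatations and
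transvections, and follows the minimal relations through one transvection at a time.
It then arranges the homotopy relations into a quiver $\Gamma$ and shows that
$\Gamma$ has a unique source. Here $I_0$ is chosen at the outset by an explicit
rule, and it is compared with $J$ in a single step, by looking at the first term of
an exponential series. The analysis of transvections, the quiver $\Gamma$ and the
Gr\"obner bases of \cite{LM2} are not needed. The argument also gives more.

\begin{theorem}\label{THM2}
The conclusion of Theorem~\ref{THM} holds as soon as $Q$ has no multiple arrows,
that is, no two distinct arrows with the same source and the same target.
\end{theorem}

This hypothesis is weaker, because distinct parallel arrows $\alpha,\beta$ yield the
double bypass formed by $(\alpha,\beta)$ and $(\beta,\alpha)$. To our knowledge
Theorem~\ref{THM2} is new. Monomial triangular algebras without multiple arrows are
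studied in \cite{LM3}. The uniqueness of the source of $\Gamma$ was asserted for all
triangular algebras in \cite{Xu}, but \cite{BC} gives a counterexample, which has
multiple arrows.

Several ingredients are borrowed. Lemma~\ref{lem1} is a variant of
\cite[Lemma~3.1]{LM1}. The distinction between bypasses with $\alpha\sim u$ and with
$\alpha\not\sim u$ comes from \cite[Lemma~3.2]{LM1}, and exponentials of nilpotent
maps are already used in \cite{LM2}. Lemma~\ref{lem2} expresses the classical link
between homotopy and gradings (see \cite{Green}). Finally, studying a subspace
through the ordered monomials of its top exterior power is a standard device in the
theory of generic initial ideals (see \cite[\S15.9]{Eis}).

\section{Basic definitions and notations}
We compose paths from right to left. We write $|p|$ for the length of a path $p$,
$e_x$ for the trivial path at a vertex $x$, and $kQ^+$ for the ideal generated by
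the arrows. An ideal $I$ is \textbf{admissible} if
$(kQ^+)^n\subseteq I\subseteq(kQ^+)^2$ for some $n$. A \textbf{minimal relation} of
$I$ is an element $t_1p_1+\dots+t_sp_s$ of $I$, with $s\geqslant2$, $t_i\in k^*$ and
distinct paths $p_i$, no nonempty proper subsum of which lies in $I$. Multiplying by
the idempotents $e_x$ shows that the $p_i$ are then parallel.

A \textbf{walk} is a path made of arrows and formal inverses of arrows. The
\textbf{homotopy relation} $\sim_I$ is the equivalence relation on walks, compatible
with concatenation, which is generated by:
\begin{itemize}
\item $\alpha^{-1}\alpha\sim_I e_x$ and $\alpha\alpha^{-1}\sim_I e_y$ for each arrow
$\alpha\colon x\to y$;
\item $p\sim_I q$ whenever $p$ and $q$ occur in the same minimal relation of $I$.
\end{itemize}
Walks are invertible up to homotopy. Hence, for a path $q\alpha p$ and a bypass
$(\alpha,u)$,
\begin{equation}\label{cancel}
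qup\sim_I q\alpha p\quad\Longleftrightarrow\quad u\sim_I\alpha .
\end{equation}
The classes of closed walks at a vertex form the \textbf{fundamental group}
$\pi_1(Q,I)$, which up to isomorphism does not depend on the vertex.

We will use the following consequence of the Leibniz formula: if $D$ is a nilpotent
derivation of a $k$-algebra, then $\exp(D)=\sum_{j\geqslant0}D^j/j!$ is an algebra
automorphism. The hypothesis on the characteristic serves only for these
exponentials.

\begin{example}[from \cite{LM1}]\label{ex}
Let $Q$ consist of two arrows $a\colon1\to2$ and $b\colon2\to3$ and two paths
$u\colon1\to4\to2$ and $v\colon2\to5\to3$. The automorphism $a\mapsto a-u$,
$b\mapsto b-v$ carries $I_1=\langle ba+vu,\ va+bu\rangle$ onto
$I_2=\langle ba,\ va+bu-2vu\rangle$. The group $\pi_1(Q,I_1)$ has order $2$, and
$\pi_1(Q,I_2)$ is trivial.
\end{example}

\section{Preliminary results}
We need two elementary lemmas. The first one relates two presentations of the same
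algebra.

\begin{lemma}\label{lem1}
Suppose that $Q$ has neither oriented cycles nor multiple arrows. Let $I$ and $J$ be
admissible ideals with $kQ/I\simeq kQ/J$. Then $I=\varphi(J')$, where $J'$ is an
admissible ideal with $\pi_1(Q,J')\simeq\pi_1(Q,J)$ and $\varphi$ is an automorphism
of $kQ$ of the form
\begin{equation}\label{phi}
\varphi(e_x)=e_x,\qquad
\varphi(\alpha)=\alpha+\sum_u\tau_{\alpha,u}\,u\qquad(\tau_{\alpha,u}\in k).
\end{equation}
Here $u$ ranges over the paths of length at least $2$ parallel to the arrow $\alpha$.
\end{lemma}

\begin{proof}
Let $\theta\colon kQ\to kQ/I$ be a surjective algebra morphism with kernel $J$. We
denote classes modulo $I$ by a bar, and the radical of $kQ/I$ by $R$. In a finite
dimensional algebra, any two complete sets of primitive orthogonal idempotents are
conjugate up to order \cite[Theorem~3.4.1]{DK}. After composing $\theta$ with an
inner automorphism, we therefore have $\theta(e_x)=\bar e_{\sigma(x)}$ for a
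permutation $\sigma$ of the vertices.

Since $I$ and $J$ are admissible, $\theta$ induces an isomorphism
$kQ^+/(kQ^+)^2\to R/R^2$, and the arrows give a basis of each side. There are no
multiple arrows, so $\sigma$ extends to an automorphism of the quiver $Q$, and
$\theta(\alpha)\in\lambda_\alpha\overline{\sigma(\alpha)}+R^2$ with
$\lambda_\alpha\in k^*$. Let $\delta$ be the automorphism of $kQ$ given by
$e_x\mapsto e_{\sigma(x)}$ and $\alpha\mapsto\lambda_\alpha\sigma(\alpha)$, and set
$J'=\delta(J)$. As $\delta$ sends each path $p$ to a nonzero multiple of
$\sigma(p)$, it matches the minimal relations of $J$ with those of $J'$. Thus
$\sigma$ induces an isomorphism $\pi_1(Q,J)\simeq\pi_1(Q,J')$.

The morphism $\theta\delta^{-1}$ has kernel $J'$. It sends $e_x$ to $\bar e_x$ and
each arrow $\alpha\colon x\to y$ into $\bar\alpha+\bar e_yR^2\bar e_x$. So it lifts
to an endomorphism $\varphi$ of $kQ$ of the form \eqref{phi}, and
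$\varphi^{-1}(I)=J'$. Finally $\varphi$ is bijective, because for each path $p$ the
element $\varphi(p)-p$ is a combination of longer paths.
\end{proof}

The second lemma produces surjections between fundamental groups. Given an
admissible ideal $J$, call a subspace of $kQ$ \textbf{$J$-homogeneous} if it is
spanned by elements each of which is a combination of paths from a single
$\sim_J$-class.

\begin{lemma}\label{lem2}
Let $I$ and $J$ be admissible ideals.
\begin{enumerate}
\item[a)] The ideal $J$ is $J$-homogeneous.
\item[b)] If $I$ is $J$-homogeneous, then the identity map on walks induces a
surjective group morphism $\pi_1(Q,I)\twoheadrightarrow\pi_1(Q,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) An element of $J$ which is neither a multiple of a path nor a minimal relation is
the sum of two elements of $J$ involving fewer paths. So $J$ is spanned by its paths
and its minimal relations.

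b) Let $\rho$ be a minimal relation of $I$. By homogeneity, the subsum of $\rho$
carried by any $\sim_J$-class lies in $I$. By minimality, all the paths of $\rho$
belong to the same class. Hence the relations which generate $\sim_I$ hold for
$\sim_J$.
\end{proof}

\section{Proof of Theorem \ref{THM}}
Suppose that $Q$ has neither oriented cycles nor double bypasses. Let $\mathcal P$
be the set of admissible ideals $I$ with $kQ/I\simeq A$. They all have dimension
$d=\dim kQ-\dim A$.

The exterior power $\bigwedge^d kQ$ has a basis of \textbf{monomials}
$p_1\wedge\dots\wedge p_d$, one for each set of $d$ distinct paths (the signs play
no role). The \textbf{length} of such a monomial is $|p_1|+\dots+|p_d|$. Number the
monomials $m_1,\dots,m_N$ by nondecreasing length. For $I\in\mathcal P$, let
$\omega_I\in\bigwedge^d kQ$ be the exterior product of a basis of $I$. This
\textbf{Pl\"ucker vector} is well defined up to a nonzero scalar, and it determines
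$I=\{z\in kQ\mid z\wedge\omega_I=0\}$.

\begin{definition}
The \textbf{pattern} of $I\in\mathcal P$ is the word $s(I)\in\{0,1\}^N$ whose $i$-th
letter is $1$ if and only if $m_i$ has a nonzero coefficient in $\omega_I$. We fix
$I_0\in\mathcal P$ with least pattern for the lexicographic order (where $0<1$).
\end{definition}

Such an ideal exists because $\{0,1\}^N$ is finite.

\begin{proposition}\label{prop}
Let $J\in\mathcal P$ and suppose that $I_0=\varphi(J)$ with $\varphi$ of the form
\eqref{phi}. Then $I_0$ is $J$-homogeneous.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting $\varphi$.} Let $D$ and $E$ be the derivations of $kQ$ which
vanish on the $e_x$ and are given on arrows by
\begin{equation}\label{DE}
D\alpha=\sum_{u\not\sim_J\alpha}\tau_{\alpha,u}\,u,\qquad
E\alpha=\sum_{u\sim_J\alpha}\tau_{\alpha,u}\,u .
\end{equation}
Both send any path $p$ to a combination of longer paths, so they are nilpotent. By
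\eqref{cancel}, every path occurring in $Ep$ lies in the $\sim_J$-class of $p$, and
no path occurring in $Dp$ does. Since there is no double bypass, $Du=Eu=0$ for every
bypass $(\alpha,u)$. Therefore $\exp(D)\exp(E)$ sends $\alpha$ to
$\alpha+D\alpha+E\alpha$, that is,
\begin{equation}\label{split}
\varphi=\exp(D)\exp(E).
\end{equation}
Set $K=\exp(E)(J)$, so that $K\in\mathcal P$ and $I_0=\exp(D)(K)$. The map $\exp(E)$
preserves the span of each $\sim_J$-class, so $K$ is $J$-homogeneous by
Lemma~\ref{lem2}\,a). We will show that $I_0=K$.

\smallskip
\emph{Step 2: disjoint supports.} Extend the linear map $D$ to a derivation of the
exterior algebra $\bigwedge kQ$ by
\[
D(z_1\wedge\dots\wedge z_l)=\sum_i z_1\wedge\dots\wedge Dz_i\wedge\dots\wedge z_l .
\]
This derivation sends each monomial to a combination of longer ones. Its exponential
is thus an automorphism of $\bigwedge kQ$, which restricts to $\exp(D)$ on $kQ$.
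Writing $\eta=D\omega_K$, we may therefore take
\begin{equation}\label{series}
\omega_{I_0}=\exp(D)\,\omega_K
=\omega_K+\eta+\frac{1}{2!}D\eta+\frac{1}{3!}D^2\eta+\cdots .
\end{equation}
Call \emph{type} of a monomial the multiset of the $\sim_J$-classes of its $d$
factors. The ideal $K$ has a basis each of whose elements is carried by a single
class, so all the monomials of $\omega_K$ have the same type. A monomial of $\eta$
is obtained from one of these by replacing exactly one factor with a path from
another class, which changes the type. Hence \emph{no monomial occurs in both
$\omega_K$ and $\eta$}.

\smallskip
\emph{Step 3: minimality.} Suppose that $\eta\neq0$, and let $m_i$ be the first
monomial occurring in $\eta$. The monomials of $D\eta,D^2\eta,\dots$ are longer than
$m_i$, so they come after it. By \eqref{series}, the vectors $\omega_{I_0}$ and
$\omega_K$ have the same coefficients on $m_1,\dots,m_{i-1}$. By Step~2, the
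monomial $m_i$ does not occur in $\omega_K$, and so it does occur in $\omega_{I_0}$.
Thus $s(K)<s(I_0)$, contrary to the choice of $I_0$. We conclude that $\eta=0$. Then
$\omega_{I_0}=\omega_K$ by \eqref{series}, and $I_0=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}]
Let $J\in\mathcal P$. As $Q$ has no multiple arrows, Lemma~\ref{lem1} gives
$I_0=\varphi(J')$ with $J'\in\mathcal P$ and $\pi_1(Q,J')\simeq\pi_1(Q,J)$. By
Proposition~\ref{prop}, the ideal $I_0$ is $J'$-homogeneous. Lemma~\ref{lem2}\,b)
now gives a surjection $\pi_1(Q,I_0)\twoheadrightarrow\pi_1(Q,J')\simeq\pi_1(Q,J)$.
\end{proof}

Two changes turn this into a proof of the more general statement.

\begin{proof}[Proof of Theorem~\ref{THM2}]
The absence of oriented cycles served only to make $kQ$ finite dimensional. In
general, fix $n\geqslant2$ with $(\operatorname{rad}A)^n=0$, so that every
$I\in\mathcal P$ contains $(kQ^+)^n$. In Lemma~\ref{lem1} and in this section,
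replace $kQ$ by $kQ/(kQ^+)^n$, with its basis of paths of length less than $n$, and
replace each $I\in\mathcal P$ by its image. Homotopy relations remain those of the
ideals of $kQ$. Since $(kQ^+)^n$ is spanned by paths, $I$ is $J$-homogeneous if and
only if its image is, so Lemma~\ref{lem2} still applies.

Apart from excluding multiple arrows, the absence of double bypasses served only to
obtain \eqref{split}. In general, define $D$ and $E$ by \eqref{DE} with unknown
scalars $t_{\alpha,u}$ in place of the $\tau_{\alpha,u}$. Then
\[
\exp(D)\exp(E)(\alpha)=\alpha+\sum_u\bigl(t_{\alpha,u}+P_{\alpha,u}(t)\bigr)\,u ,
\]
where $P_{\alpha,u}(t)$ is the coefficient of $u$ in
$\sum_{i+j\geqslant2}D^iE^j\alpha/(i!\,j!)$. Each contribution to this coefficient
leads from $\alpha$ to $u$ by at least two substitutions of a path $v$ for an arrow
$\beta$, and each substitution adds $|v|-1\geqslant1$ to the length. So
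$P_{\alpha,u}$ is a polynomial in the $t_{\beta,v}$ with $|v|<|u|$. The equations
$t_{\alpha,u}+P_{\alpha,u}(t)=\tau_{\alpha,u}$ can therefore be solved by induction
on $|u|$, which gives \eqref{split}. The rest of the proof does not depend on the
values of the coefficients in \eqref{DE}.
\end{proof}

\begin{remark}
If there is an isomorphism $kQ/J\simeq kQ/I_0$ which fixes the vertices, we may take
$\sigma=\mathrm{id}$ in Lemma~\ref{lem1}. Then $\sim_{J'}$ equals $\sim_J$, and the
surjection $\pi_1(Q,I_0)\twoheadrightarrow\pi_1(Q,J)$ is induced by the identity map
on walks, as in \cite{LM2}. In general it is induced by an automorphism of $Q$.
\end{remark}

\begin{remark}
Example~\ref{ex} shows why the monomials are ordered rather than counted. There
\[
\omega_{I_1}=ba\wedge(va+bu)+vu\wedge(va+bu),\qquad
\omega_{I_2}=ba\wedge(va+bu)-2\,ba\wedge vu .
\]
The monomials have lengths $5,5,7,7$ in the first case and $5,5,6$ in the second.
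The ideal $I_1$, which has the larger fundamental group, has more monomials but the
smaller pattern.
\end{remark}

\end{document}
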